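\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}{Example}

\newcommand{\sm}{\setminus}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Extremal order-invariant measures]{Extremal order-invariant measures on causal sets:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A random causal set, grown one labeled element at a time, has an
order-invariant law if all the ways of building a given finite poset are
equally likely. Brightwell and Luczak showed that, when the law is extremal,
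the causal set consists of a fixed labeled poset together with infinite
antichains of maximal elements. Their proof rests on Fishburn's correlation
inequality and Stanley's log-concavity theorem.

We give a short, self-contained proof that needs neither. It uses a single
estimate for finite posets, which we obtain by exchanging some of the values
of two order-preserving maps.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The purpose of this paper is to give an elementary proof of the structure
theorem of Brightwell and Luczak \cite[Theorem~8.1]{BL} for randomly growing
partial orders.

By a \emph{causal set} we mean a countably infinite poset in which no element
has infinitely many predecessors. Suppose that one is built at random, in
steps. Each step adds an element that carries a new label from $[0,1]$ and lies
below none of the elements already present. The law of the process is
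\emph{order-invariant} if, given the labeled poset formed by the first $n$
elements, all the orders in which it could have been built are equally likely.
This condition goes back to the growth models of Rideout and Sorkin \cite{RS};
for antichains it is just exchangeability. The order-invariant laws form a
convex set, and the theorem concerns its extreme points. Before giving precise
definitions, we look at an example.

\begin{ex}\label{ex1}
Take $m$ disjoint infinite chains with fixed labels, and positive numbers
$p_0,\ldots,p_m$ with sum~$1$. At each step, independently, add the next
element of the $i$th chain with probability $p_i$, for $1\le i\le m$, or add an
isolated element with a uniformly random label with probability $p_0$. The
probability of an initial segment is a product with one factor for each
element, so the law is order-invariant. The poset generated is a.s.\ the union
of the $m$ chains and an infinite antichain.

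The bottom element of the $i$th chain comes first with probability $p_i$. For
something above it to appear within $k$ steps, that chain must be chosen twice,
which has probability at most $\binom k2p_i^2$.
\end{ex}

The structure theorem, stated below as Theorem~\ref{thm:main}, says that every
extremal order-invariant measure generates elements of just the two kinds seen
here: those of a fixed labeled poset, and maximal elements, with random labels,
forming infinite antichains above fixed down-sets. The hard part is to show
that an element with a random label has nothing above it. In \cite{BL}, this is
done by combining Fishburn's correlation inequality \cite{Fishburn}, Stanley's
log-concavity theorem \cite{Stanley81} and a weak convergence theorem, in an
approximation argument that tracks all the likely initial segments of the
process. We are not aware of any other proof.

Our approach is to show that the quadratic bound in Example~\ref{ex1} holds, up
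to a constant, in every finite poset. If a minimal element $x$ comes first with
probability $p$ in a uniformly random linear extension, then the probability
that something above $x$ appears in the first $k$ places is at most $8k^2p^2$.
This bound can be summed over $x$. An element with a random label has $p\to0$
as the poset grows, so the sum over these elements tends to zero, and the
theorem follows quickly. Apart from basic probability, the only result we quote
is L\'evy's downward theorem.

Section~\ref{sec:defs} contains the definitions. In Section~\ref{sec:extremal},
we derive the two standard consequences of extremality that we need. In
Section~\ref{sec:description}, we state the theorem, establish the quadratic
bound, and complete the proof.

We end this introduction with the sources of the ideas. The framework, the
facts in Section~\ref{sec:extremal}, and the plan of separating the fixed labels
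from the others all come from \cite{BL}; measures having only fixed labels are
studied further in \cite{BL2}. We work in the order polytope \cite{Stanley86},
which has served as a substitute for Stanley's theorem in other problems; see
Kahn and Linial \cite{KL}, and Aires and Kahn \cite{AK}. The inequality in
Lemma~\ref{lem:swap} is a known consequence of the Brunn--Minkowski theorem.
Our direct proof of it is a continuous analogue of an injection of Daykin,
Daykin and Paterson \cite{DDP}, and an instance of Sheffield's cluster swapping
\cite[Chapter~8]{Sheffield}. For $k=2$, the quadratic bound, with the better
value $p^2$, is equivalent to an inequality that Chan and Pak
\cite[Corollary~1.4]{CP} deduce from Stanley's theorem. Our contribution is the
reduction of the structure theorem to the quadratic bound, and the elementary
derivation of that bound for all $k$.

\section{Causal sets and order-invariant measures}\label{sec:defs}

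We follow the notation of \cite{BL}. For an element $x$ of a poset $P=(Z,<)$,
let $D(x)=\{y:y<x\}$. A set $Y\subseteq Z$ is a \emph{down-set} if it contains
$D(y)$ for each $y\in Y$. We write $P\sm Y$ for the poset induced on $Z\sm Y$.
If $P$ is finite, a \emph{linear extension} of $P$ is a listing
$\zeta=\zeta_1\cdots\zeta_n$ of $Z$ in which $\zeta_i<\zeta_j$ implies $i<j$.
The number of linear extensions is $e(P)$, and $\nu^P$ is the uniform measure on
them.

A \emph{suborder} of $\N$, or of $[k]=\{1,\ldots,k\}$, is a partial order
contained in the usual order. Let $\Omega$ be the set of pairs
$\omega=(x_1x_2\cdots,<^\N)$, where the $x_i$ are distinct points of $[0,1]$
and $<^\N$ is a suborder of $\N$. (In \cite{BL}, repeated labels are allowed in
the sample space but have probability zero, which comes to the same thing.) Put
$\xi_i(\omega)=x_i$ and $\Xi(\omega)=\{x_1,x_2,\ldots\}$. Let $\Pi(\omega)$ be
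the causal set on $\Xi(\omega)$ in which $x_i$ is below $x_j$ exactly when
$i<^\N j$, and let $\Pi_n(\omega)$ be its restriction to $\{x_1,\ldots,x_n\}$.

A \emph{basic event} of length $k$ specifies the restriction of $<^\N$ to $[k]$,
and requires that $\xi_i\in B_i$ for $i\le k$, where the $B_i$ are given Borel
sets. These events generate the $\sigma$-field $\cF$ on $\Omega$.

Let $\lambda$ be a permutation of $[n]$, extended to $\N$ by fixing all larger
integers. Let $\Omega_\lambda$ be the event that
$\xi_{\lambda(1)}\cdots\xi_{\lambda(n)}$ is a linear extension of $\Pi_n$. For
$\omega\in\Omega_\lambda$, let $\lambda[\omega]$ be the element of $\Omega$ that
has the same poset $\Pi$, enumerated as $x_{\lambda(1)}x_{\lambda(2)}\cdots$.
The map $\omega\mapsto\lambda[\omega]$ is a measurable bijection from
$\Omega_\lambda$ to $\Omega_{\lambda^{-1}}$, with inverse given by
$\lambda^{-1}$. We call the points $\lambda[\omega]$ the
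\emph{$n$-reorderings} of $\omega$. There is one for each linear extension of
$\Pi_n(\omega)$, and being an $n$-reordering is an equivalence relation.

A probability measure $\mu$ on $(\Omega,\cF)$ is \emph{order-invariant} if, for
every $n$ and every permutation $\lambda$ of $[n]$,
\begin{equation}\label{eq:oi}
\mu(\lambda[E])=\mu(E)\qquad\text{for all events }E\subseteq\Omega_\lambda .
\end{equation}
The definition in \cite{BL} asks for this only when $E$ is a basic event of
length at least $n$. The two versions agree: the basic events of this kind
within $\Omega_\lambda$ form a $\pi$-system generating its $\sigma$-field, and
finitely many of them partition $\Omega_\lambda$.

An order-invariant measure is \emph{extremal} if it is not of the form
$r\mu_1+(1-r)\mu_2$, with $0<r<1$ and with $\mu_1\ne\mu_2$ both order-invariant.

\section{Extremal order-invariant measures}\label{sec:extremal}

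Let $\cG_n$ be the $\sigma$-field of events that are closed under taking
$n$-reorderings. These $\sigma$-fields decrease with $n$; let $\cG$ be their
intersection. Any random variable that depends only on the labeled poset $\Pi$
is $\cG$-measurable. For $E\in\cF$, let $\nu^n(E)(\omega)$ be the proportion of
the $n$-reorderings of $\omega$ that lie in $E$.

The following lemma is contained in \cite[Theorem~7.2]{BL}. We include the
proof, which is the usual one for exchangeable sequences.

\begin{lemma}\label{lem:extremal}
Let $\mu$ be an extremal order-invariant measure.
\begin{itemize}
\item[(i)] Every event in $\cG$ has probability $0$ or $1$. Hence every
$\cG$-measurable real random variable is a.s.\ constant.
\item[(ii)] For each $E\in\cF$, we have $\nu^n(E)\to\mu(E)$ a.s.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Suppose that $H\in\cG$ and $0<\mu(H)<1$. For $E\subseteq\Omega_\lambda$, we
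have $\lambda[E]\cap H=\lambda[E\cap H]$, so $\mu(\cdot\mid H)$ satisfies
(\ref{eq:oi}). So does $\mu(\cdot\mid\Omega\sm H)$, and $\mu$ is a proper convex
combination of these two distinct measures. This is a contradiction.

(ii) The function $\nu^n(E)$ is $\cG_n$-measurable. For $H\in\cG_n$, summing
over the permutations $\lambda$ of $[n]$ and using (\ref{eq:oi}) gives
\[
\int_H\nu^n(E)\,d\mu
=\sum_\lambda\int_{H\cap\Omega_\lambda}
 \frac{\bone_E(\lambda[\omega])}{e(\Pi_n)}\,d\mu
=\sum_\lambda\int_{H\cap\Omega_{\lambda^{-1}}}
 \frac{\bone_E(\omega)}{e(\Pi_n)}\,d\mu
=\mu(H\cap E),
\]
since each $\omega$ lies in exactly $e(\Pi_n(\omega))$ of the sets
$\Omega_{\lambda^{-1}}$. Thus $\nu^n(E)=\mu(E\mid\cG_n)$ a.s. L\'evy's downward
theorem \cite[Section~14.4]{Williams} states that, for any decreasing
$\sigma$-fields $\cG_n$ with intersection $\cG$, we have
$\mu(E\mid\cG_n)\to\mu(E\mid\cG)$ a.s. By (i), the limit is a.s.\ equal to
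$\mu(E)$.
\end{proof}

\section{Description of extremal order-invariant measures}
\label{sec:description}

We can now state the structure theorem.

\begin{theorem}[Brightwell and Luczak]\label{thm:main}
For every extremal order-invariant measure $\mu$, there are a finite poset or
causal set $Q$, and a set $M$ of marked maximal elements of $Q$, with the
following property. Almost surely, $\Pi$ is obtained from $Q$ by substituting a
countably infinite antichain $A_z$ for each $z\in M$. The elements of $Q\sm M$
keep their labels, so only the labels in the antichains $A_z$ are random.
\end{theorem}

Here substitution means that each element of $A_z$ is maximal and has the same
predecessors as $z$ has in $Q$. For the poset generated in Example~\ref{ex1},
$Q$ consists of the $m$ chains and one isolated marked element.

We begin with three lemmas about a finite poset $P=(Z,<)$ with $n$ elements. A
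map $f\colon Z\to\R$ is \emph{order-preserving} if $f(u)\le f(v)$ whenever
$u<v$. The \emph{order polytope} $\cO(P)$ is the set of order-preserving maps
from $Z$ to $[0,1]$. We write $\Prob$ for probabilities concerning a uniformly
random $f\in\cO(P)$.

\begin{lemma}\label{lem:swap}
For every $x\in Z$ and $t>0$,
\[
\Prob\bigl(f(x)>2t\bigr)\,\Prob\bigl(f(x)\le t\bigr)\le
\Prob\bigl(t\le f(x)\le2t\bigr)\,\Prob\bigl(f(x)>t\bigr).
\]
\end{lemma}

\begin{proof}
Let $\cO=\cO(P)$, and let $\cO'$ be its translate consisting of the
order-preserving maps from $Z$ to $[t,1+t]$. After multiplication by
$(\vol\cO)^2$, the two sides of the inequality become the volumes of
\begin{align*}
S&=\{(f,g)\in\cO\times\cO':f(x)>2t,\ g(x)\le2t\},\\
T&=\{(f,g)\in\cO\times\cO':t\le f(x)\le2t,\ g(x)>2t\}.
\end{align*}
We shall find a volume-preserving injection from $S$ into $T$.

Given any two order-preserving maps $f,g\colon Z\to\R$, form a graph on $Z$ by
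joining $u$ and $v$ whenever
\[
u<v\quad\text{and}\quad\max\{f(u),g(u)\}>\min\{f(v),g(v)\}.
\]
Let $C$ be the component containing $x$, and let $\Phi(f,g)$ be the pair
obtained by exchanging the values of $f$ and $g$ at every point of $C$.

Both new maps are order-preserving. Indeed, a relation $u<v$ is clearly
respected if $C$ contains both or neither of $u$ and $v$. Otherwise $u$ and $v$
are not joined, so both values at $u$ are at most both values at $v$.

The exchange does not alter the graph, so $\Phi$ is an involution. On each of
the finitely many Borel sets where $C$ is constant, $\Phi$ is a permutation of
coordinates. Hence $\Phi$ preserves volume.

It remains to check that $\Phi(S)\subseteq T$. If $u<v$ are joined, then
$f(u)>g(v)$ or $g(u)>f(v)$. In the first case $f(v)\ge f(u)>g(v)\ge g(u)$, so
$f>g$ at both $u$ and $v$. In the second case, likewise, $g>f$ at both. Now let
$(f,g)\in S$. As $f(x)>g(x)$, it follows that $t\le g<f\le1$ throughout $C$.
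Therefore $\Phi(f,g)\in\cO\times\cO'$. The new values at $x$ are
$g(x)\in[t,2t]$ and $f(x)>2t$, so $\Phi(f,g)\in T$.
\end{proof}

Think of $f(y)$ as the arrival time of $y$. The next lemma says that an early
arrival above a minimal element $x$ is no more likely than two independent early
arrivals of $x$ itself.

\begin{lemma}\label{lem:square}
If $x$ is minimal in $P$ and $t>0$, then
\[
\Prob\bigl(f(y)\le t\text{ for some }y>x\bigr)\le\Prob\bigl(f(x)\le t\bigr)^2.
\]
\end{lemma}

\begin{proof}
Let $W$ be the event on the left, and note that $W\subseteq\{f(x)\le t\}$. Put
$a=\Prob(f(x)\le t)$ and $b=\Prob(t\le f(x)\le2t)$. Since $\Prob(f(x)=t)=0$,
Lemma~\ref{lem:swap} reads $(1-a-b)a\le b(1-a)$, that is, $a-b\le a^2$.

If $t<f(x)\le2t$, subtract $t$ from the value at $x$ and leave the other values
alone. The result lies in $\cO(P)$, because $x$ is minimal, and its values at
all $y>x$ still exceed $t$. This translation therefore maps $\{t<f(x)\le2t\}$
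into $\{f(x)\le t\}\sm W$. Hence $b\le a-\Prob(W)$, and so
$\Prob(W)\le a-b\le a^2$.
\end{proof}

To pass to linear extensions, recall that $\cO(P)$ is the union of the simplices
$\{0\le f(\zeta_1)\le\cdots\le f(\zeta_n)\le1\}$, one for each linear extension
$\zeta$. These have volume $1/n!$ and overlap in null sets, so
$\vol\cO(P)=e(P)/n!$. Moreover, listing $Z$ in increasing order of a uniformly
random $f$ gives a linear extension $\zeta$ with law $\nu^P$. The sorted values
$U_j=f(\zeta_j)$ are independent of $\zeta$, and are distributed as the order
statistics of $n$ independent uniform points of $[0,1]$. In particular, $U_k$
has mean $k/(n+1)$.

\begin{lemma}\label{lem:finite}
Let $x$ be minimal in $P$, and put $p_x=\nu^P(\zeta_1=x)$. For $1\le k\le n$,
\[
\nu^P\bigl(x<\zeta_j\text{ for some }j\le k\bigr)\le8k^2p_x^2.
\]
\end{lemma}

\begin{proof}
Take $t=2k/n$, so that $\Prob(U_k\le t)\ge1/2$ by Markov's inequality. If
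$x<\zeta_j$ for some $j\le k$, and also $U_k\le t$, then $f(\zeta_j)\le t$. By
independence and Lemma~\ref{lem:square}, the probability in question is thus at
most $2\,\Prob(f(x)\le t)^2$. Finally, as $f$ restricts to an element of
$\cO(P\sm\{x\})$,
\[
\Prob\bigl(f(x)\le t\bigr)\le\frac{t\vol\cO(P\sm\{x\})}{\vol\cO(P)}
=tn\,\frac{e(P\sm\{x\})}{e(P)}=2kp_x.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $V=\{v\in[0,1]:\mu(v\in\Xi)>0\}$. This is the set of points that are atoms
of the law of some $\xi_i$, so it is countable. For $u,v\in V$, the event that
$v\in\Xi$, and the event that $u$ is below $v$ in $\Pi$, have probability $0$ or
$1$ by Lemma~\ref{lem:extremal}(i). Hence a.s.\ $V\subseteq\Xi$ and $\Pi$
induces a fixed order $<^V$ on $V$.

We claim that, a.s., \emph{every element of $\Xi\sm V$ is maximal in $\Pi$}.

Fix $d\ge0$, $k\ge2$ and $v_1,\ldots,v_d\in V$, and consider the events
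\begin{align*}
A&=\{\xi_i=v_i\text{ for all }i\le d\},\\
E&=A\cap\{\xi_{d+1}\notin V,\text{ and }\xi_{d+1}
\text{ is below one of }\xi_{d+2},\ldots,\xi_{d+k}\text{ in }\Pi\}.
\end{align*}
We first show that $\mu(E)=0$. Let $\eps>0$. The law of $\xi_{d+1}$ has no atoms
outside $V$, so we can partition $[0,1]\sm V$ into Borel sets $B_1,\ldots,B_m$
with $\mu(\xi_{d+1}\in B_i)\le\eps$ for each $i$.

Take $n\ge d+k$, and any $\omega$ at which $\nu^n(A)>0$. The $n$-reorderings of
$\omega$ that lie in $A$ correspond to the linear extensions $\zeta$ of
$P=\Pi_n(\omega)\sm\{v_1,\ldots,v_d\}$, with $\xi_{d+j}=\zeta_j$. So, if a
minimal element $x$ of $P$ lies in $B_i$, then
$\nu^n(A)\,p_x\le\nu^n(\xi_{d+1}\in B_i)$. Summing Lemma~\ref{lem:finite} over
the minimal elements $x$ of $P$ outside $V$, and using $\sum_xp_x\le1$, we obtain
\[
\nu^n(E)\le\nu^n(A)\sum_{x\notin V}8k^2p_x^2
\le8k^2\max_{i\le m}\nu^n(\xi_{d+1}\in B_i).
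\]
The resulting bound on $\nu^n(E)$ also holds when $\nu^n(A)=0$, as
$E\subseteq A$. Letting $n\to\infty$ and applying Lemma~\ref{lem:extremal}(ii)
gives $\mu(E)\le8k^2\eps$. Hence $\mu(E)=0$.

Now suppose that $\Pi(\omega)$ has a non-maximal element outside $V$, and let
$x=\xi_i(\omega)$ be minimal among such elements. The elements of $D(x)$ are not
maximal, so they all lie in $V$. List the first $i$ elements again, with those
of $D(x)$ first, then $x$, then the others, keeping the original order within
each group. Since $D(x)$ and $D(x)\cup\{x\}$ are down-sets, this gives a
reordering $\lambda[\omega]$, and it lies in one of the events $E$ above. There
are countably many choices of $\lambda$ and $E$, and each set
$\{\omega\in\Omega_\lambda:\lambda[\omega]\in E\}$ is null by (\ref{eq:oi}).
This proves the claim.

By the claim, a.s.\ all the predecessors of any element lie in $V$. So
$\Xi\sm V$ is a.s.\ the disjoint union of the countably many antichains
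\[
\Gamma_D=\{x\in\Xi\sm V:D(x)=D\},
\]
where $D$ ranges over the finite down-sets of $(V,<^V)$.

Let $\gamma_D$ be the numerically smallest label in $\Gamma_D$ if this set is
finite and non-empty, and let $\gamma_D=-1$ otherwise. This random variable
depends only on $\Pi$, so it is a.s.\ constant. The constant cannot lie in
$[0,1]$, for it would then be a label outside $V$ that occurs with
probability~$1$. Thus $\Gamma_D$ is a.s.\ empty or infinite. By
Lemma~\ref{lem:extremal}(i) again, either it is a.s.\ empty or it is a.s.\
infinite.

For each $D$ of the second kind, adjoin to $(V,<^V)$ a marked maximal element
$z_D$ whose predecessors are the elements of $D$. The resulting poset $Q$ is
countable, and each of its elements has finitely many predecessors. Almost
surely, $\Pi$ is obtained from $Q$ by substituting $\Gamma_D$ for each $z_D$.
\end{proof}

\end{document}
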